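# Global and ghost-free scalar-tensor representations of static, spherically symmetric space-times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every smooth static, spherically symmetric metric is an exact vacuum solution of a scalar-tensor theory (STT) with a single scalar field, in the whole range of the radial coordinate rather than piecewise. Horizons of any number and order, photon spheres, throats, bounces and a regular center are allowed. The theory belongs to the degenerate higher-order class with luminal gravitational waves. Its coupling $f$ to the curvature is constant, and the scalar field depends on time. With a time-dependent $f>0$, the representation can also be made free of ghosts and gradient instabilities. This holds on any compact radial range, on any half-line ending at a flat or (anti-)de Sitter infinity, and throughout a regular black hole with a center and a growing spherical radius. The Reissner–Nordström, Simpson–Visser and Bardeen metrics serve as examples.

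## 1. Introduction

Many nonsingular geometries in current use were written down before any field equations for them were known. A familiar one is the Simpson–Visser (SV) metric [1],

$$ds^2=-\Big(1-\frac{2m}{r}\Big)dt^2+\Big(1-\frac{2m}{r}\Big)^{-1}dx^2+r^2d\Omega^2,\qquad r=\sqrt{x^2+b^2},\tag{1}$$

which describes a regular black hole or a wormhole, depending on $b/m$. It is a special case of

$$ds^2=-A(x)\,dt^2+\frac{dx^2}{A(x)}+r^2(x)\,d\Omega^2 .\tag{2}$$

The dynamics of such a geometry can be discussed only when an action has been found for it.

Two fields are known to suffice. One may take a scalar and a nonlinear electromagnetic field [2], or two scalars that serve as coordinates [3]. In general these sources include phantoms. For a single field, Bronnikov, Badalov and Ibadov [4] showed that (2) solves the equations of a Bergmann–Wagoner–Nordtvedt STT in each range where $F=A'/2-Ar'/r\ne0$. At the zeros of $F$, which include all photon spheres, their coupling $f$ generically vanishes or diverges. Their scalar can also become phantom.

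Later reconstructions use the same class [5], a Gauss–Bonnet coupling [6] or a derivative coupling [7], and work in regions that exclude the horizons. Particular regular black holes have been built in degenerate higher-order scalar-tensor (DHOST) theories [8]. Outside these classes, one-parameter families of metrics have been realized in pure gravity by reconstructing the spherically reduced dynamics [9].

There are also obstructions. Peng, Tao, Zhu and Cai [10] proved that, in Horndeski and quadratic DHOST theories, a two-horizon regular black hole with a static scalar cannot have healthy tensor modes everywhere (see also [11]). They name a time-dependent scalar as one possible way out.

In this paper we take that way, using the scalar $\phi$ and its kinetic term $X$ as coordinates. This is a one-field version of the idea of [3]. The inversion of $X(r)$ in [8] and the linearly time-dependent scalars of [12] are other precursors. Section 2 removes the piecewise restriction of [4] (Theorem 1). Section 3 removes the phantoms (Theorems 2 and 3). To our knowledge, neither has been done for arbitrary metrics in a single-field STT with nonvanishing $f$.

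We use the signature $(-+++)$ and units $8\pi G=c=1$. A prime denotes $d/dx$, and "smooth" means $C^\infty$. A *regular center* is a point $x=0$ near which $A$ is smooth and even, $r$ is smooth and odd, and $A(0)r'(0)^2=1$.

## 2. Global STT representation

### 2.1 The theory

Let $\phi_\mu=\nabla_\mu\phi$, $X=\phi^\mu\phi_\mu$, $X_\mu=\nabla_\mu X$ and $B=\phi^\mu X_\mu$. Consider the action

$$S_{\rm STT}=\frac12\int\!\sqrt{-g}\,d^4x\,\Big[fR+P+Q\,\Box\phi+\tfrac12c_3B\,\Box\phi+\tfrac14c_4X^\mu X_\mu+\tfrac14c_5B^2\Big],\tag{3}$$

where $f>0$, $P$, $Q$, $c_3$ are arbitrary functions of $(\phi,X)$, and

$$c_4=\frac{48f_X^2-8(f-Xf_X)c_3-X^2c_3^2}{8f},\qquad c_5=\frac{(4f_X+Xc_3)c_3}{2f}.\tag{4}$$

These are the DHOST theories in which gravitational waves travel at the speed of light [13, Eq. (8)]. The relations (4) exclude an Ostrogradsky mode. The theories of [4] correspond to $f=f(\phi)$, $Q=c_3=0$ and $P$ linear in $X$.

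For any spherically symmetric metric we write $G_{\mu\nu}=G^\theta_\theta\,g_{\mu\nu}+S_{\mu\nu}$. The tensor $S$ lives on the two-dimensional orbit space, whose metric we call $g_2$. For (2),

$$S=\Delta\,g_2-\frac{2r''}{r}\,dx^2,\qquad \Delta=G^t_t-G^\theta_\theta=-\frac{W'+2}{2r^2},\qquad W=2r^2F .\tag{5}$$

Suppose first that $\phi=\phi(x)$. All terms in the metric equations other than $fG_{\mu\nu}-\nabla_\mu\nabla_\nu f$ are then multiples of $g_{\mu\nu}$ or of $dx^2$. The difference of the ${}^t_t$ and ${}^\theta_\theta$ equations is $f\Delta=f'F$, that is,

$$(fW)'=-2f.\tag{6}$$

This is the equation for $f$ in [4] and a special case of an identity in [10]. If $f>0$, then $W$ has at most one zero, and $W'=-2$ there. A global representation of a general metric in the class (3) therefore requires a nonstatic scalar.

### 2.2 The scalar and its kinetic term as coordinates

Put $f\equiv1$, so that $c_4=-c_3-X^2c_3^2/8$ and $c_5=Xc_3^2/2$. Since $\delta X=\phi_\mu\phi_\nu\,\delta g^{\mu\nu}$, every term arising from the variation of $X$ is proportional to $\phi_\mu\phi_\nu$. With $\mathcal Q=Q+\frac12c_3B$, the metric equations are

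$$\begin{aligned}G_{\mu\nu}={}&\tfrac12\Big[P-\phi^\alpha\nabla_\alpha\mathcal Q+\tfrac14c_4X^\alpha X_\alpha+\tfrac14c_5B^2\Big]g_{\mu\nu}-\tfrac14c_4X_\mu X_\nu\\&+\phi_{(\mu}\nabla_{\nu)}\mathcal Q-\tfrac12(c_3\Box\phi+c_5B)\,\phi_{(\mu}X_{\nu)}+\Lambda\,\phi_\mu\phi_\nu .\end{aligned}\tag{7}$$

The explicit form of $\Lambda$ is not needed here.

Let a spherically symmetric metric and scalar be given. Assume that $(\phi,X)$ maps the orbit space diffeomorphically onto a domain $\mathcal U$ whose sections $\phi=\text{const}$ are intervals. Every spherically symmetric scalar quantity is then a function on $\mathcal U$, and

$$S=s_1\,dX^2+2s_2\,d\phi\,dX+s_3\,d\phi^2,\qquad s_1=\frac{S(w,w)}{w(X)^2},$$

where $w$ is any nonzero vector tangent to the curves $\phi=\text{const}$. Comparing the coefficients of $X_\mu X_\nu$, $\phi_{(\mu}X_{\nu)}$ and $g_{\mu\nu}$ in (7), we are led to define successively

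$$\begin{aligned}c_3&=\frac{8s_1}{1+\sqrt{1+2X^2s_1}}\qquad(\text{so that }c_4=-4s_1),\\ \partial_X\mathcal Q&=2s_2+\tfrac12(c_3\Box\phi+c_5B),\qquad Q=\mathcal Q-\tfrac12c_3B,\\ P&=2G^\theta_\theta+\phi^\alpha\nabla_\alpha\mathcal Q-\tfrac14c_4X^\alpha X_\alpha-\tfrac14c_5B^2 .\end{aligned}\tag{8}$$

This involves one quadrature. It gives smooth functions on $\mathcal U$ provided that

$$1+2X^2s_1>0.\tag{9}$$

With these functions, the difference of the two sides of (7) has the form $E_{\mu\nu}=E\,\phi_\mu\phi_\nu$. By diffeomorphism invariance, $\nabla^\mu E_{\mu\nu}$ is a nonzero constant times $E_\phi\,\phi_\nu$, where $E_\phi=0$ is the scalar field equation. On the other hand,

$$\nabla^\mu E_{\mu\nu}=\nabla^\mu(E\phi_\mu)\,\phi_\nu+\tfrac12E\,X_\nu .$$

Since $d\phi$ and $dX$ are independent, $E=0$, and then $E_\phi=0$. All the field equations hold.

A regular center can be included if $\phi$ is smooth there with a timelike gradient, and $\partial X/\partial(x^2)\neq0$ at fixed $\phi$. Let $n$ and $e$ be the unit normal and the unit radial tangent to the slices $\phi=\text{const}$. Then

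$$S(e,e)=s_1e(X)^2,\qquad S(n,e)=[s_1n(X)+s_2n(\phi)]\,e(X).$$

Here $e(X)$ is odd in $x$ with a simple zero, $S(n,e)$ is odd, and $S(e,e)$ is even and vanishes at the center by isotropy. Hence $s_1$ and $s_2$ are smooth and even. By Whitney's theorem [14] they are smooth in $x^2$, and thus in $X$. If (9) holds at the center too, the functions (8) extend smoothly across this boundary of $\mathcal U$, and the field equations hold there by continuity. We have proved:

**Lemma.** *If $(\phi,X)$ are coordinates in the above sense and (9) holds, the metric and $\phi$ solve the theory (3) with $f\equiv1$ and the functions (8). If $S(w,w)\equiv0$, then $c_3=c_4=c_5=0$.*

### 2.3 Choice of the scalar field

Take $\varepsilon=\pm1$ and an increasing function $\zeta(x)$. Let $u$ be a smooth square root of $\zeta^2+\varepsilon A$. Where $\zeta\ne0$, put

$$\tau=t+\int\frac{u\,dx}{A\zeta},\qquad g_2=-A\,d\tau^2+\frac{2u}{\zeta}\,d\tau\,dx-\frac{\varepsilon\,dx^2}{\zeta^2},\qquad(\nabla\tau)^2=\frac{\varepsilon}{\zeta^2}.\tag{10}$$

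The determinant of $g_2$ is $-1$, so this form is regular at all zeros of $A$. At such a zero $u/\zeta=\pm1$, and

$$\frac{u}{A\zeta}\mp\frac1A=\frac{\varepsilon}{\zeta(u\pm\zeta)}$$

is smooth. Thus (10) is the advanced or retarded Eddington–Finkelstein continuation through that horizon.

Let $\phi$ be a function of $\tau$ with nonzero derivative, and take $w=\zeta\,\partial_x$ at fixed $\tau$. Then $g_2(w,w)=-\varepsilon$ and $w(X)=-2\zeta'X$, and (5) gives

$$2X^2s_1=-\frac{\varepsilon\Delta+2\zeta^2r''/r}{2\zeta'^2}.\tag{11}$$

So we need

$$\zeta'>0,\qquad\zeta^2+\varepsilon A>0,\qquad\zeta'^2>\tfrac12\varepsilon\Delta+\zeta^2r''/r .\tag{12}$$

If a positive $\zeta$ satisfies (12), the Lemma applies with $\phi=\tau$, and the couplings can be taken to depend on $X$ only. To cover all metrics, we also let $\zeta$ change sign.

**(a) An open interval $I$.** Choose $x_0$ with $A(x_0)\ne0$, and put

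$$\varepsilon=\operatorname{sign}A(x_0),\qquad \zeta=\sinh\int_{x_0}^xM\,dx .$$

Let $H\geq0$ be a smooth function that vanishes near $x_0$ and satisfies $H^2>-\varepsilon A$. Let $M$ be smooth, with

$$M>\max\Big(|H'|,\ \sqrt{|\Delta|},\ \sqrt{|r''|/r}\Big),$$

and with an integral that diverges at both ends of $I$. Then $|\zeta|\ge H$ and $\zeta'^2=M^2(1+\zeta^2)$. Hence (12) holds, and $\zeta$ maps $I$ onto $\mathbb R$.

At $x_0$ the integrand in (10) has a simple pole with residue $1/\alpha$, where $\alpha=(A\zeta'/u)(x_0)$. Therefore $T=\tau-\alpha^{-1}\ln|\zeta|$ differs from $t$ near $x_0$ by a smooth function of $x$. The pair $(T,x)\in\mathbb R\times I$ is a global chart in which the metric is smooth. We set

$$\phi=\zeta\,e^{\alpha T}=\pm e^{\alpha\tau},\qquad\text{whence}\qquad X=\varepsilon\alpha^2e^{2\alpha T}.\tag{13}$$

The map $(T,x)\mapsto(\phi,X)$ is a diffeomorphism onto the half-plane $\varepsilon X>0$. Formula (11) holds at $x_0$ by continuity, so the Lemma applies.

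**(b) An interval $[0,x_+)$ with a regular center.** Put $\varepsilon=-1$, $\phi=\tau$ and $\zeta=\sqrt{A(0)}\exp\int_0^xM\,dx$, with $M=kx$ on a fixed segment $[0,x_1]$.

For large $k$, the even function $u^2=A(0)e^{kx^2}-A$ exceeds a positive multiple of $x^2$ on this segment. It therefore has a smooth odd root, and $\phi$ is smooth at the center.

The right-hand side of the last inequality in (12) equals $u^2r''/r-\frac12(G^x_x-G^\theta_\theta)$. We have $G^x_x-G^\theta_\theta=O(x^2)$ and $u^2/\zeta^2\le(k+C)x^2$. So that side is at most $C'(k+1)x^2\zeta^2$, with $C$ and $C'$ independent of $k$. Since $\zeta'^2=k^2x^2\zeta^2$, condition (9) holds on $[0,x_1]$, including the center, when $k$ is large.

For $x\geq x_1$ it suffices that $M^2>|r''|/r+|\Delta|/A(0)$ and $2M>|A'|/A(0)$. For large $k$ both hold at $x_1$, and $M$ can be continued so that they persist. The Lemma applies again, and we arrive at the following result.

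**Theorem 1.** *Let $A\not\equiv0$ and $r$ be smooth on an interval that is either open or has a regular center at one end, with $r>0$ away from the center. Then the metric (2), continued through its horizons as in (10), is an exact vacuum solution on the whole interval of a theory (3) with $f\equiv1$ and smooth $P$, $Q$, $c_3$.*

No assumption is made about the zeros of $A$, $r'$ or $F$, or about the behavior at the open ends. In particular, the theorem covers $A=\text{const}\cdot r^2$, where the method of [4] fails everywhere.

The Lemma does not require staticity. On a compact rectangle where $r>0$ and $g_2=-2e^{2\omega(\xi,\chi)}d\xi\,d\chi$, take $\phi=e^{k\xi}-e^{-k\chi}$ and $w=e^{-k\xi}\partial_\xi-e^{k\chi}\partial_\chi$. Then $w(\ln|X|)=(k+O(1))(e^{-k\xi}+e^{k\chi})$, so $X^2s_1=O(k^{-2})$. For large $k$, any time-dependent spherically symmetric metric is thus represented on such a rectangle.

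## 3. Ghost-free representations

### 3.1 The Einstein frame and the conditions on perturbations

Theorem 1 says nothing about perturbations. To control them, we now let $f$ vary and keep $c_3=0$. Suppose that $\tilde g=fg$, with $f>0$, and $\phi$ satisfy the Lemma with $\tilde S(w,w)=0$. They then solve the theory

$$\frac12\int\!\sqrt{-\tilde g}\,d^4x\,\big[\tilde R+\tilde P(\phi,\tilde X)+\tilde Q(\phi,\tilde X)\,\tilde\Box\phi\big],\qquad \tilde X=X/f,\tag{14}$$

known as kinetic gravity braiding [15].

Suppose that $X$, like $\tilde X$, has a nonzero derivative along the curves $\phi=\text{const}$. Then $f$ is a function of $(\phi,X)$, and $\partial\tilde X/\partial X\ne0$. The map $g\mapsto\tilde g$ is therefore an invertible change of field variables [16]. It turns $\tilde R$ into $fR+\frac32(\nabla f)^2/f$, including the volume factor and up to a divergence. Terms linear in $B$ are absorbed into $P$ and $Q$ by partial integration. The result is (3) with $c_3=0$. Solutions and their perturbations correspond in the two frames.

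For the rest of this subsection we work in the Einstein frame and drop the tildes. The metric equations of (14) are

$$G_{\mu\nu}=p\,g_{\mu\nu}+h\,\phi_\mu\phi_\nu+Q_X\phi_{(\mu}X_{\nu)},\qquad h=Q_\phi-P_X-Q_X\Box\phi,\tag{15}$$

with $p=G^\theta_\theta$. We use the following result of [15], written in our conventions. Once the Ricci tensor is eliminated from the scalar equation by means of (15), that equation contains no second derivatives of the metric. Gravitons propagate on the light cone with the Einstein kinetic term. Scalar perturbations have the principal part $Z^{\mu\nu}\nabla_\mu\nabla_\nu\delta\phi$, where

$$\begin{aligned}Z^{\mu\nu}={}&\big[h-\nabla_\alpha(Q_X\phi^\alpha)-\tfrac12X^2Q_X^2\big]g^{\mu\nu}+2\nabla^{(\mu}\big(Q_X\phi^{\nu)}\big)\\&-2\big[P_{XX}+Q_{XX}\Box\phi-XQ_X^2\big]\phi^\mu\phi^\nu .\end{aligned}\tag{16}$$

A canonical scalar has $Z^{\mu\nu}=g^{\mu\nu}$.

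We now express $Z^{\mu\nu}$ through the geometry alone (compare the fluid form in [17]). Let $X=-N^{-2}$, $\nu=\ln N$, $n_\mu=-N\phi_\mu$ and $a=e(\nu)$. A dot denotes the derivative along $n$, and $\partial_\nu=a^{-1}e$. Let $K_\parallel$ and $K_\perp$ be the radial and angular eigenvalues of the extrinsic curvature, and $K=K_\parallel+2K_\perp$. With $\rho=G(n,n)$ and $\eta=-Q_X/N^3$, Eq. (15) gives

$$G(n,e)=-a\eta,\qquad h=N^2(\rho+p+2\eta\dot\nu).\tag{17}$$

Also $\Box\phi=(\dot\nu-K)/N$ and $Q_X\phi^\mu=\eta N^2n^\mu$. Differentiating $h$ along a slice, with $\partial_X=\frac12N^2\partial_\nu$, we find

$$\begin{aligned}2N^{-4}(P_{XX}+Q_{XX}\Box\phi)={}&-(2+\partial_\nu)(\rho+p)-\eta\,(5\dot\nu+\partial_\nu\dot\nu)\\&+\eta(K-\partial_\nu K)-2\dot\eta .\end{aligned}$$

The radial Bianchi identity, together with $[n,e]=a\,n-K_\parallel e$, reads

$$\partial_\nu p+\rho+p+\dot\eta+\eta\,(\partial_\nu\dot\nu+\dot\nu+K)=0.$$

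We use it to eliminate $\partial_\nu p$ and substitute into (16). The $nn$, radial and angular diagonal components of $N^{-2}Z^{\mu\nu}$ are then $-D$, $Z_\parallel$ and $Z_\perp$, where

$$\begin{aligned}D&=-\partial_\nu\rho+\eta\,(K-\partial_\nu K)+\tfrac32\eta^2,\\ Z_{\parallel,\perp}&=\rho+p-\dot\eta-\eta K-\tfrac12\eta^2+2\eta K_{\parallel,\perp}.\end{aligned}\tag{18}$$

We call a representation *ghost-free* if $D$, $Z_\parallel$ and $Z_\perp$ are positive everywhere. The mixed $ne$ component does not enter the energy density of scalar perturbations, which is then positive at high frequencies. The slices $\phi=\text{const}$ are spacelike for both the light cone and the scalar cone. Thus no mode has a ghost or a gradient instability, in any direction of propagation.

We will use the conformal form of (2),

$$g=r^2\hat g,\qquad\hat g=-V\,dv^2+2\,dv\,d\lambda+d\Omega^2,\qquad V=\frac{A}{r^2},\quad d\lambda=\frac{dx}{r^2},\tag{19}$$

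where $v$ is the advanced time. We call $x\to\infty$ a *regular infinity* if $r/x$ and $A/x^2$ are smooth in $1/x$ up to $1/x=0$, and $\lim r/x>0$. This includes the usual flat and (anti-)de Sitter asymptotics. At such an end $\lambda$ has a finite limit, and $V(\lambda)$ is smooth up to it.

Finally, under $g\to e^{2\omega}g$ the Einstein tensor changes by

$$-2\nabla_\mu\nabla_\nu\omega+2\omega_\mu\omega_\nu+\big[2\Box\omega+(\nabla\omega)^2\big]g_{\mu\nu}.\tag{20}$$

### 3.2 Ranges without a center

Let $x$ range over a compact segment, or over a half-line $[x_0,\infty)$ with a regular infinity. Fix a unit of length and shift $\lambda$ so that its closed range is $[1,\lambda_1]$. Since $rr'$ is bounded below, we can choose $k\ge1$ with $k/\lambda+rr'\geq1$.

For small $\delta>0$, put $v=\delta^3y$ and

$$\tilde g=e^{2\omega}\delta^{-3}\hat g=e^{2\omega}\big(-\delta^3V\,dy^2+2\,dy\,d\lambda+\delta^{-3}d\Omega^2\big),\qquad\omega=\delta y+\delta^2\psi(\lambda),\tag{21}$$

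where $\psi_{\lambda\lambda}=j^2$ and $j=\frac12\lambda^{-2k}$. The scaling is that of a Penrose limit [18].

The curvature of $\delta^{-3}\hat g$ and the Christoffel symbols of its $(y,\lambda)$ part are $O(\delta^3)$. Hence (20) gives

$$\tilde G=2\delta^2\,(dy^2-j^2d\lambda^2)+O(\delta^3),\qquad e^{2\omega}\tilde G^\theta_\theta=O(\delta^3),\tag{22}$$

where the first formula refers to the orbit space. The remainders are independent of $y$ and smooth in $(\lambda,\delta)$ on a compact set that includes $\delta=0$. All the estimates below are therefore uniform and may be differentiated in $\lambda$.

The form $\delta^{-2}\tilde S$ is nondegenerate and indefinite at $\delta=0$. So $\tilde S(w,w)=0$ has an exact solution $w=\partial_\lambda+j_\delta\,\partial_y$, with $j_\delta(\lambda)=j+O(\delta)$. We put $\phi=y-\int j_\delta\,d\lambda$. Its gradient is timelike, and the lapse functions in the two frames are

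$$\tilde N=e^\omega\big(\lambda^k+O(\delta)\big),\qquad N=\delta^{3/2}\,r\,\big(\lambda^k+O(\delta)\big).$$

Each curve $\phi=\text{const}$ crosses the whole range, and along it

$$w(\ln\tilde N)=k/\lambda+O(\delta)>0,\qquad w(\ln N)=k/\lambda+rr'+O(\delta)>0 .$$

By Section 3.1, $g$ is an exact solution of a theory (3) with $c_3=0$ and $f=e^{2\omega}/(\delta^3r^2)$.

A shift of $y$ only rescales $\tilde g$ and shifts $\phi$, so it suffices to find the signs in (18) at $y=0$. Up to $O(\delta)$,

$$n=-\lambda^k(\partial_\lambda-j\partial_y),\qquad e=\lambda^k(\partial_\lambda+j\partial_y),\qquad a=-K_\parallel=k\lambda^{k-1},\qquad K_\perp=0 .$$

Up to $O(\delta^3)$, Eqs. (22) and (17) give $\rho=p=0$, $\tilde G(n,e)=\delta^2\lambda^{-2k}$ and $\eta=-\delta^2\lambda^{1-3k}/k$. To the same accuracy,

$$\eta K=\delta^2\lambda^{-2k},\qquad\eta\,\partial_\nu K=(1-1/k)\,\eta K,\qquad\dot\eta=-(3-1/k)\,\eta K .$$

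Substitution in (18) yields

$$(D,\ Z_\parallel,\ Z_\perp)=\delta^2\lambda^{-2k}\Big(\frac1k,\ 4-\frac1k,\ 2-\frac1k\Big)+O(\delta^3).\tag{23}$$

All three are positive for small $\delta$. This proves:

**Theorem 2.** *Let $A$ and $r>0$ be smooth on a compact segment, or on a half-line $[x_0,\infty)$ with a regular infinity. Then the metric (2), on this range and for all $v\in\mathbb R$, is an exact ghost-free vacuum solution of a theory (3) with $c_3=0$ and smooth $f>0$, $P$, $Q$.*

No energy condition has been assumed, so throats and bounces are included.

### 3.3 Space-times with a regular center

Now let $x\in[0,\infty)$, with a regular center, a regular infinity and $r'>0$. We compactify this range by using $x^2$ as the coordinate near the center and $\lambda$ near infinity. In this subsection, smoothness refers to that compact range.

Near-null slices cannot reach a center smoothly, so we use slices of small shear instead. It is convenient first to rewrite (18). Let $\mathcal R$ be the scalar curvature of the Einstein-frame slices and $\tilde r$ their spherical radius, and put

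$$\sigma=K_\parallel-K_\perp,\qquad\ell=\partial_\nu\ln\tilde r,\qquad\Theta=K_\perp+\eta/2 .$$

The Gauss, Codazzi and evolution equations are

$$\rho=\tfrac12\mathcal R+3K_\perp^2+2K_\perp\sigma,\qquad\eta=2\partial_\nu K_\perp-2\sigma\ell,\qquad\rho+p=-2\dot K_\perp+2K_\perp\sigma-2Y,$$

where $Y=[e(e(\tilde r))-a\,e(\tilde r)]/\tilde r$. Inserting them in (18), we obtain

$$\begin{aligned}D&=-\tfrac12\partial_\nu\mathcal R-2\sigma^2\ell-2\Theta\,(\partial_\nu\sigma+3\sigma\ell),\\ Z_\parallel&=-2\dot\Theta+2\Theta\,(K_\parallel-\Theta)-2Y,\qquad Z_\perp=Z_\parallel-2\eta\sigma .\end{aligned}\tag{24}$$

Take $\phi=\tau$ from (10), with $\varepsilon=-1$, $u=rU(x)$ and $\zeta=N=rJ$. Then

$$\hat g=-J^2d\phi^2+J^{-2}(d\lambda+JU\,d\phi)^2+d\Omega^2,\qquad J^2=V+U^2 .$$

We write $\partial_z=J\partial_\lambda$ at fixed $\phi$. We seek the Einstein-frame metric in the form

$$\tilde g=e^{2L\phi}\,\bar r^2(x)\,\hat g,$$

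with a large constant $L$, and put $\beta=\partial_z\ln\bar r$ and $\gamma=\partial_z\ln\tilde N=\beta+J_\lambda$.

*Choice of $\bar r$.* We define $\bar r$ using a constant value $U=U_0>0$. The functions

$$\tfrac14V_\lambda^2-V=\tfrac14A'^2-\frac{AA'r'}{r}+\frac{A(Ar'^2-1)}{r^2},\qquad-\frac{A'}{2rr'}=-V-\frac{V_\lambda}{2rr'}$$

are smooth on the compact range. Let $U_0^2$ exceed the maxima of both.

The second bound gives $(N^2)'/(rr')>0$. The first gives $J^2>0$ and

$$1-J_\lambda^2=\frac{U_0^2+V-V_\lambda^2/4}{J^2}>0 .$$

At the center $J^{-2}=r^2/N^2$ vanishes exactly as $x^2$, and $J_\lambda\to-1$. Thus $1+J_\lambda$ is positive for $x>0$ and has a simple zero in $x^2$.

Let $z=\int d\lambda/J$ and $\varrho=c\,e^z$ with a constant $c>0$. Since $dz=dx/(rN)$ and $r'N=1$ at the center, $\varrho$ is an odd smooth function of $x$ there, with $\varrho'(0)>0$. We choose

$$\bar r^2=\frac{\varrho^2}{1+\varrho^2}.\tag{25}$$

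Then $\bar r/r$ is smooth and positive at the center, and on the slice $\phi=0$

$$\beta=\frac1{1+\varrho^2},\qquad\beta_z=-2\beta(1-\beta),\qquad\tfrac12\mathcal R=\frac{1-\beta^2-2\beta_z}{\bar r^2}=1+5\beta .$$

For small $c$, the function $\gamma=1+J_\lambda-\varrho^2/(1+\varrho^2)$ is positive for $x>0$ and has a simple zero in $x^2$. Hence $\Gamma=-\beta_z/\gamma$ is smooth and strictly positive on the compact range, and $-\frac12\partial_\nu\mathcal R=5\Gamma$. From now on, $\bar r(x)$ and $\Gamma(x)$ are fixed.

*Determination of $U$.* Let $\omega=\ln\bar r$ and $\hat e=\partial_z$. On the orbit space of $\hat g$ we have

$$\hat S=-\big(1+\tfrac12V_{\lambda\lambda}\big)\hat g_2,\qquad\hat\nabla\hat\nabla\lambda=\tfrac12V_\lambda\,\hat g_2,\qquad(\hat\nabla\hat\nabla\phi)(\hat e,\hat e)=U_\lambda/J .$$

By (20), the condition $\tilde S(\hat e,\hat e)=0$ becomes

$$U_\lambda=\frac{J\,\Psi}{L},\qquad\Psi=J^2(\omega_\lambda^2-\omega_{\lambda\lambda})-\tfrac12V_\lambda\omega_\lambda-\tfrac12-\tfrac14V_{\lambda\lambda}.\tag{26}$$

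This equation is regular at infinity. It is also regular at the center. Indeed, for each constant $U$, the quantity $2\Psi/r^2$ is the radial component $S(e,e)$ for the static metric $\bar r^2\hat g$, with $e=\hat e/r$. That metric has a regular center, so $\Psi$ is even and $O(x^4)$. Since $U'=N\Psi/(Lr^3)$, the derivative $dU/d(x^2)$ is $1/L$ times a smooth function of $(x^2,U)$.

By smooth dependence on parameters, the solution with $U(0)=U_0$ exists on the whole compact range for large $L$, and $U=U_0+O(1/L)$ together with its derivatives. The functions $\beta_z$ and $\gamma$ change by $O(1/L)$, and by $O(x^2/L)$ near the center. Both $N$ and $\tilde N$ therefore remain increasing along the slices, with nonzero derivatives in $x^2$ at the center. By Section 3.1, $g$ is an exact solution of (3) with $c_3=0$ and $f=e^{2L\phi}\bar r^2/r^2$.

*Signs.* The following relations are exact:

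$$\tilde NK_\perp=L-U\beta,\qquad\tilde N\sigma=-U_z,\qquad\ell=\frac\beta\gamma,\qquad\tilde N\Theta=\partial_\nu(\tilde NK_\perp)-\tilde N\sigma\ell=-\frac{U\beta_z}{\gamma}.$$

As before, it suffices to examine one slice, $\phi=0$. There $\sigma$, $\partial_\nu\sigma$ and $\sigma\ell$ are $O(1/L)$ uniformly, because $U_z=O(x^2/L)$ near the center. The quantities $\Theta$, $Y$ and $\eta\sigma$ are bounded. Moreover $\Theta\propto e^{-L\phi}$, so $\dot\Theta=-L\Theta/\tilde N+O(1)$, while $K_\parallel=L/\tilde N+O(1)$. Equations (24) give

$$D=5\Gamma+O(1/L),\qquad Z_{\parallel,\perp}=\frac{4LU_0\Gamma}{\tilde N^2}+O(1).\tag{27}$$

These are positive on the whole compact range for large $L$. We have proved:

**Theorem 3.** *Let the metric (2) be smooth on $[0,\infty)$, with a regular center, a regular infinity and $r'>0$. Then, on this entire range and for all advanced times, it is an exact ghost-free vacuum solution of a theory (3) with $c_3=0$ and smooth $f>0$, $P$, $Q$.*

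The number and order of the horizons are arbitrary. Theorem 3 shows that the no-go theorem of [10] ceases to hold when the scalar is allowed to depend on time.

## 4. Examples

### 4.1 The Reissner–Nordström metric

Here $r=x$ and $A=1-2m/r+q^2/r^2$ with $q\ne0$. Thus

$$W=-\frac{2(r^2-3mr+2q^2)}{r},\qquad\Delta=-\frac{2q^2}{r^4}.$$

For $9m^2>8q^2$, the representation of [4] splits into three pieces.

Take $\varepsilon=1$ and $\zeta=kr$, with $k>0$ and $k^2>\sup(-A/r^2)$. All of (12) holds, and

$$\phi=t+\int\frac{u\,dr}{krA},\qquad u=\sqrt{A+k^2r^2},\qquad X=\frac1{k^2r^2}.$$

Equation (11) gives the constant value $s_1=k^2q^2/2$, so

$$c_3=\frac{4}{X^2}\Big(\sqrt{1+k^2q^2X^2}-1\Big),\qquad c_4=-2k^2q^2 .\tag{28}$$

The functions $P(X)$ and $Q(X)$ follow from (8) with

$$s_2=\frac{kq^2u}{r^2},\qquad B=-\frac{2u}{k^3r^4},\qquad\Box\phi=\frac{(ru)'}{kr^2},\qquad G^\theta_\theta=\frac{q^2}{r^4}.$$

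One theory with $f\equiv1$ thus covers all $r>0$, including the extremal case. Theorem 2 supplies a ghost-free representation on $r\ge r_0$ for any $r_0>0$.

### 4.2 The Simpson–Visser metric

For (1) with $m\geq0$,

$$W=-2x\Big(1-\frac{3m}{r}\Big),\qquad\Delta=-\frac{3mb^2}{r^5},\qquad\frac{r''}{r}=\frac{b^2}{r^4}.$$

For $b<3m$, four pieces are needed in [4].

Take $\varepsilon=1$, $\phi=\tau$ and $\zeta=C\exp[2\arctan(x/b)]$, with $C>0$ and $C^2>2me^{2\pi}/b$. Then $\zeta^2+A>0$, and (11) gives $1+2X^2s_1=3/4+3mX/(8r)>0$. Therefore

$$c_3=\frac4{X^2}\left(\sqrt{\frac34+\frac{3mX}{8r}}-1\right),\qquad r=\frac{b}{\cos\big(\frac14\ln(C^2X)\big)} .\tag{29}$$

This theory, with $f\equiv1$, covers all $x\in\mathbb R$.

Theorem 2 gives a ghost-free representation on $[x_0,\infty)$ for any $x_0$. Such a range can contain both horizons, the bounce or throat, and an arbitrarily large part of the second universe. In general relativity the same region requires a phantom source, since $r''>0$.

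### 4.3 The Bardeen metric

The metric [19] with $r=x$ and $A=1-2mr^2/(r^2+l^2)^{3/2}$ has a regular center and a regular infinity. When it has two horizons, $V$ has a minimum between them and a maximum outside them. Then $W$ has at least two zeros, and (6) excludes a static scalar. Theorem 3 gives a ghost-free representation from the center to infinity for all $m$ and all $l\neq0$, including the extremal case.

## 5. Concluding remarks

The piecewise character of the representation in [4] can be removed completely by passing to the class (3) and letting the scalar depend on time. One scalar field then suffices for any smooth metric (2), and the coupling to the curvature can be constant. Under the hypotheses of Theorems 2 and 3, a phantom can be avoided as well.

These are existence results, and they have the following limits.

- As in [4], the theory depends on the chosen metric, whose parameters enter the couplings.
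- The global space-time is the Eddington–Finkelstein type continuation, not the maximal analytic extension.
- Ghost freedom is a high-frequency property. We make no claim about long-wavelength stability, and scalar waves may be superluminal.
- In Theorems 2 and 3, $f$ grows exponentially with time. These representations are therefore not realistic models as they stand.
- Theorem 2 reaches only one infinity of a two-sided geometry.

It remains open whether a ghost-free representation always exists with a static $f$, and whether one can cover both infinities at once.
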